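# Gibbs fragmentations beyond the affine family

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestycki and Pitman asked for which weights the Gibbs partitions of $[n]$ with $1,2,\dots,n$ blocks can be coupled into a fragmentation process. They constructed one for a one-parameter family of weights, and Goldschmidt, Martin and Spanò added the weights $(j-1)!$. We give general sufficient conditions, which include these weight sequences and hold on explicit infinite-dimensional sets. For the Ewens–Pitman weights we prove existence for every $\alpha\in[-2,1)$ and non-existence for $\alpha\le-15/2$. Existence was previously known for three values of $\alpha$.

## 1. Introduction

Let $w_1,w_2,\dots$ be positive. The Gibbs law on partitions of $[n]$ into $k$ blocks is
$$p_{n,k}(\{A_1,\dots,A_k\})=\frac1{B_{n,k}}\prod_{i=1}^k w_{|A_i|},$$
where $B_{n,k}$ is the partial Bell polynomial. A *Gibbs fragmentation of $[n]$* is a process $(\Pi_1,\dots,\Pi_n)$ in which $\Pi_k$ has law $p_{n,k}$ and $\Pi_{k+1}$ is obtained by splitting one block of $\Pi_k$. Call $w$ *fragmentable* if such a process exists for every $n$. Problem 1 of Berestycki and Pitman [1] asks for which weights a Gibbs fragmentation exists.

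### Previous results

The main theorem of [1] concerns one splitting rule: choose a block with probability proportional to its size minus one, and split it according to the two-block Gibbs law. With $w_1=1$, this rule works exactly for the *affine weights*
$$w_j=\prod_{i=2}^j(ic+jb). \tag{1}$$
Equivalently, $(m-1)w_m/B_{m,2}$ must be affine in $m$. The parameters admissible for all $n$ are $b\ge0$, $b+c>0$, and only their ratio matters. Granovsky and Erlihson [5] obtained the same weights for a wider class of mean-field rules.

Goldschmidt, Martin and Spanò [4] solved a problem left open in [1] by proving that $w_j=(j-1)!$ is fragmentable. They raised the same question for the *Ewens–Pitman weights*
$$w_j=(1-\alpha)(2-\alpha)\cdots(j-1-\alpha),\qquad \alpha<1. \tag{2}$$
For general $\alpha$ they coupled the sets of block minima, which is necessary but not sufficient. They also noted that fragmentability fails for sufficiently negative $\alpha$, by continuity from the counterexample $w_j\equiv1$ [1, Proposition 1].

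To my knowledge, (1) and $(j-1)!$ are the only sequences previously known to be fragmentable, up to the trivial rescaling $w_j\mapsto st^jw_j$. Within (2) they give $\alpha\in\{-1,0,\frac12\}$.

### New results

Put
$$x_j=\frac{w_j}{j!},\qquad r_{m,k}=\frac{B_{m,k+1}}{B_{m,k}}\quad(m\ge k\ge1),$$
so that $r_{k,k}=0$. Call a positive sequence $v=(v_j)_{j\ge1}$ *regular* if it is log-convex and
$$\beta_m(v)=\frac1{v_m}\sum_{i=1}^{m-1}v_iv_{m-i}$$
is nondecreasing in $m$. Call a sequence *unimodal* if no strict decrease is followed later by a strict increase.

Under $p_{n,k}$, the set $\{1\}$ is a block with probability $w_1B_{n-1,k-1}/B_{n,k}$. In a fragmentation this probability is nondecreasing in $k$. Hence a necessary condition for fragmentability is
$$r_{n,k}\le r_{n-1,k-1}\qquad(2\le k<n). \tag{S}$$

**Theorem 1.** *Each of the following conditions implies that $w$ is fragmentable.*

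* **(a)** *$x$ is regular. That is, $x$ is log-convex and $B_{m,2}/w_m$ is nondecreasing.*
* **(b)** *The sequence $((j-\tau)x_j)_{j\ge1}$ is regular for some $\tau\in[0,1)$, the sequence $(r_{m,k})_{m\ge k}$ is unimodal for each $k$, and (S) holds.*
* **(c)** *$x$ is log-concave and $(x_j/j)$ is log-convex.*
* **(d)** *$x_j$ is the probability that a Galton–Watson tree has $j$ vertices, where the offspring law $(\xi_i)$ is log-concave, has no internal zeros, and has $\xi_0,\xi_1>0$.*

Under the first two hypotheses of (b), condition (S) is therefore necessary and sufficient.

**Corollary 2.** *Let $\kappa_j=x_j^2/(x_{j-1}x_{j+1})$. Then $w$ is fragmentable if*
$$1-\frac3{j(2j-1)}\le\kappa_j\le1\ \text{ for all }j\ge2,\qquad\text{or}\qquad 1\le\kappa_j\le1+\frac1{j^2-1}\ \text{ for all }j\ge2.$$
*In particular, $w_j=j!\,j^{-\gamma}$ is fragmentable for $-1\le\gamma\le3/2$.*

The $\kappa_j$ are free parameters. So for every $n$, the set of weight vectors admitting a Gibbs fragmentation of $[n]$ has nonempty interior.

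**Theorem 3.** *The weights (2) are fragmentable for every $\alpha\in[-2,1)$. If $\alpha\le-15/2$, then for all sufficiently large $n$ there is no Gibbs fragmentation of $[n]$.*

This answers the question of [4] on the whole Pitman–Yor range $0\le\alpha<1$ and beyond. I do not settle the range $-15/2<\alpha<-2$.

**Proposition 4.** *Every affine sequence (1) with $b\ge0$ and $b+c>0$ satisfies (a) or (b). The sequence $(j-1)!$ satisfies (a).*

Parts (a) and (b) come from a single construction, given in Section 3. That construction therefore also covers all the fragmentable sequences found in [1] and [4].

## 2. Preliminaries

Let $\nu_{n,k}$ be the law on compositions $(n_1,\dots,n_k)$ of $n$ with mass proportional to $\prod x_{n_i}$. Its normalizing constant is $Z_{n,k}=k!B_{n,k}/n!$. Let $\mu_{n,k}$ be the law of the multiset of parts. This is also the law of the block sizes under $p_{n,k}$.

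Write $\mu_{n,k+1}\to\mu_{n,k}$ if these laws can be coupled so that the second multiset is obtained by merging two parts of the first. This is trivially true for $k=1$.

**Lemma 5.** *If $\mu_{n,k+1}\to\mu_{n,k}$ for all $k<n$, then a Gibbs fragmentation of $[n]$ exists.*

*Proof.* Sample the coupled multisets $(\lambda',\lambda)$. Choose a uniform partition of $[n]$ with block sizes $\lambda'$. Merge a pair of blocks chosen uniformly among the pairs whose merger gives sizes $\lambda$. Both partitions are exchangeable, so their laws are $p_{n,k+1}$ and $p_{n,k}$. Join these couplings into a Markov chain. ∎

We use the following standard principle twice. Suppose two irreducible finite Markov chains can be run jointly, each with its own rates, inside a nonempty set of pairs. Then their stationary laws have a coupling supported on that set, namely any stationary law of the joint chain.

**Lemma 6.** *Let $(y_j)$ be positive on an interval of nonnegative integers and zero elsewhere. Let $\nu^y_{m,k}$ be the law proportional to $\prod y_{n_i}$ on $k$-tuples with sum $m$, when such tuples exist. Suppose the first coordinate under $\nu^y_{m,2}$ is stochastically nondecreasing in $m$. Then $\nu^y_{m,k}$ and $\nu^y_{m+1,k}$ can be coupled so that the second vector is the first plus a unit coordinate vector.*

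*The hypothesis holds if $y$ is regular, and also if $y$ is log-concave.*

The log-concave case is the discrete form of Efron's theorem [3].

*Proof.* Let $I_m$ be the first coordinate under $\nu^y_{m,2}$. By symmetry, $m-I_m$ is also stochastically nondecreasing. Hence the quantile coupling satisfies $I_m\le I_{m+1}\le I_m+1$, which proves the case $k=2$.

For $k>2$, resample each pair of coordinates at rate one, conditionally on its sum. This chain is irreducible and has stationary law $\nu^y_{m,k}$. In two vectors differing by a unit vector, the sums of a given pair are equal or differ by one. Use the same outcome in the first case and the $k=2$ coupling in the second. The principle above gives the required coupling.

If $y$ is regular, then
$$\mathbb P(I_m=i)=\frac{y_i}{\beta_m(y)}\cdot\frac{y_{m-i}}{y_m}$$
is nonincreasing in $m>i$. So the distribution function of $I_m$ is nonincreasing in $m$. If $y$ is log-concave, the likelihood ratio of $I_{m+1}$ to $I_m$ is proportional to $y_{m+1-i}/y_{m-i}$, which is nondecreasing in $i$. ∎

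**Lemma 7.** *If $x$ is regular, then $r_{m,k}$ is nondecreasing in $m$ for every $k$.*

*Proof.* Grouping the first two parts of a composition gives
$$(k+1)r_{m,k}=\frac{Z_{m,k+1}}{Z_{m,k}}=\mathbb E_{\nu_{m,k}}\,\beta_{n_1}(x).$$
Apply Lemma 6. ∎

**Lemma 8.** *A positive log-convex sequence $v$ is regular if*
$$\frac{v_j^2}{v_{j-1}v_{j+1}}\ge1-\frac3{j(2j-1)}\qquad(j\ge2).$$
*In particular, it is regular if $(jv_j)$ is log-concave.*

*Proof.* The Catalan sequence $C_j=\frac1j\binom{2j-2}{j-1}$ satisfies $\beta_m(C)=1$ for $m\ge2$ and attains equality in the displayed bound. So $C$ is regular and $u=v/C$ is log-concave. It follows that $u_su_t/u_{s+t}$ is nondecreasing in both $s$ and $t$. For $m\ge2$,
$$\beta_m(v)=\mathbb E_{\nu^C_{m,2}}\left[\frac{u_{n_1}u_{n_2}}{u_{n_1+n_2}}\right].$$
This is nondecreasing by Lemma 6, and $\beta_1(v)=0$. Finally, log-concavity of $(jv_j)$ gives the stronger lower bound $1-j^{-2}$. ∎

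## 3. The marked-part construction: proof of Theorem 1(a) and (b)

We mark one part. Depending on its size, we either merge it with another part or leave it alone and recurse on the rest. The probabilities of these two choices are forced by a triangular linear system. The following sign lemma shows that both are nonnegative. Its use of log-convexity is in the spirit of Kaluza's theorem [6].

**Lemma 9.** *Let $\sigma_1,\dots,\sigma_{N-1}>0$ and $\sigma_N=0$. Let $K(i,j)\ge0$, for $1\le i<j\le N$, be nonincreasing in $j$. Let $s_1,\dots,s_N$ be real numbers such that*
$$s_j<0\ \Longrightarrow\ s_{j+1}\le s_j\qquad(j<N). \tag{3}$$
*If*
$$\sigma_ju_j=s_j+\sum_{i<j}K(i,j)u_i\qquad(1\le j\le N),$$
*then $u_j\ge0$ for all $j<N$.*

*Proof.* Suppose $m<N$ is the first index with $u_m<0$. For $j\ge m$ put $e_j=s_j+\sum_{i<m}K(i,j)u_i$. Then $s_m\le e_m=\sigma_mu_m<0$. By (3), $s$ is nonincreasing from $m$ onwards, so $e_j\le e_m<0$ for all $j\ge m$. The identity
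$$\sigma_ju_j=e_j+\sum_{m\le i<j}K(i,j)u_i$$
now shows inductively that $\sigma_ju_j<0$ for $m\le j\le N$. This contradicts $\sigma_N=0$. ∎

### Marking

In case (a) put $\ell(j)=1$ and $L_{m,k}=k$. In case (b) put $\ell(j)=j-\tau$ and $L_{m,k}=m-k\tau$. In both cases $v_j=\ell(j)x_j$ is regular, and $\sum_i\ell(n_i)=L_{m,k}$ for every partition of $m$ into $k$ parts.

To *mark* a sample from $\mu_{m,k}$, where $k\ge2$, choose the part $n_i$ with probability $\ell(n_i)/L_{m,k}$. The marked part has size $j$ with probability
$$P_{m,k}(j)=\frac{k\,v_j\,Z_{m-j,k-1}}{L_{m,k}\,Z_{m,k}},\qquad1\le j\le m-k+1. \tag{4}$$
Given this size, the other parts have law $\mu_{m-j,k-1}$.

### The inductive step

We prove $\mu_{n,k+1}\to\mu_{n,k}$ for all $n>k$, by induction on $k$. Fix $2\le k<n$ and put $N=n-k+1$. Write
$$P(j)=P_{n,k}(j),\qquad P'(j)=P_{n,k+1}(j),\qquad Q(i,j)=P_{n-i,k}(j-i),$$
with $P'(N)=0$. For $i<N$, $Q(i,\cdot)$ is a probability distribution on $\{i+1,\dots,N\}$.

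Suppose $g_1,\dots,g_{N-1}\in[0,1]$ are given. Sample from $\mu_{n,k+1}$ and mark a part, of size $i$ say. The other parts have law $\mu_{n-i,k}$. Using an independent coin, do one of the following.

* With probability $1-g_i$, keep the marked part and apply the inductive coupling $\mu_{n-i,k}\to\mu_{n-i,k-1}$ to the other parts.
* With probability $g_i$, choose one of the other parts by the marking rule and merge it into the marked part.

Exactly one merger occurs. In either alternative, given that the final marked part has size $j$, the other parts have law $\mu_{n-j,k-1}$. So the result has law $\mu_{n,k}$ provided that the final marked size has law $P$, that is,
$$P'(j)(1-g_j)+\sum_{i<j}P'(i)g_iQ(i,j)=P(j)\qquad(1\le j\le N). \tag{5}$$
The value of $g_N$ is irrelevant.

The first $N-1$ equations determine real numbers $g_1,\dots,g_{N-1}$ uniquely. The last equation then holds as well, because both sides of (5) sum to one over $j$, for any real $g$. It remains to prove that $0\le g_j\le1$.

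### Positivity

Divide (5) by $P(j)$. By (4), it becomes
$$\sigma_j(1-g_j)+\sum_{i<j}K(i,j)g_i=1,$$
where
$$\sigma_j=D\,r_{n-j,k-1},\qquad K(i,j)=\frac{D}{L_{n-i,k}}\,\frac{v_iv_{j-i}}{v_j},\qquad D=\frac{L_{n,k}}{L_{n,k+1}\,r_{n,k}}.$$
We have $\sigma_j>0$ for $j<N$ and $\sigma_N=0$. Log-convexity of $v$ makes $K(i,j)$ nonincreasing in $j$.

Put $h_j=1-g_j$ and $T_j=\sum_{i<j}K(i,j)$. Then $g$ and $h$ solve two systems with the same kernel:
$$\sigma_jg_j=(\sigma_j-1)+\sum_{i<j}K(i,j)g_i,\qquad 
\sigma_jh_j=(1-T_j)+\sum_{i<j}K(i,j)h_i.$$
By Lemma 9, it suffices to check (3) for $\sigma_j-1$ and for $1-T_j$.

*The sequence $\sigma_j-1$.* In case (a), $\sigma$ is nonincreasing by Lemma 7. In case (b), $\sigma$ is unimodal. Moreover $\sigma_1\ge1$, by (S) and the inequality $L_{n,k}\ge L_{n,k+1}$. If $\sigma_j<1$, a strict decrease has therefore already occurred, so $\sigma_{j+1}\le\sigma_j$.

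*The sequence $1-T_j$.* The factor $D/L_{n-i,k}$ is positive and nondecreasing in $i$. Hence $T$ is a nonnegative linear combination of the functions
$$U_t(j)=\sum_{t\le i<j}\frac{v_iv_{j-i}}{v_j},\qquad1\le t<N.$$
We have $U_t(j)=0$ for $j\le t$. For $j\ge t$,
$$U_t(j)=\beta_j(v)-\sum_{i<t}v_i\frac{v_{j-i}}{v_j},$$
which is nondecreasing in $j$ by regularity. So $1-T_j$ is nonincreasing.

Thus $g_j\ge0$ and $h_j\ge0$ for all $j<N$. This completes the induction, and Lemma 5 proves (a) and (b). ∎

## 4. Log-concave weights: proof of Theorem 1(c)

Identify a composition of $n$ into $k$ parts with its set of partial sums $S\subset\{1,\dots,n-1\}$, where $|S|=k-1$. We couple $\nu_{n,k}$ and $\nu_{n,k+1}$ so that these sets are nested.

Put $y_j=x_j/j$ and
$$R(s,t)=\frac{y_sx_t}{x_{s+t}},\qquad H(s,t)=R(s,t)+R(t,s)=\frac{y_sy_t}{y_{s+t}}.$$
These functions have three monotonicity properties.

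1. $R(s,t)$ is nondecreasing in $t$, because $x$ is log-concave.
2. $H$ is nonincreasing in each argument, because $y$ is log-convex.
3. $R(s,t)=\frac t{s+t}H(s,t)$ is nonincreasing in $s$, by property 2.

**The dynamics.** For a vacant site $q\in\{1,\dots,n-1\}$, let $q-s$ and $q+t$ be the nearest points of $S\cup\{0,n\}$ on either side. The point $q-s$ jumps to $q$ at rate $R(s,t)$, and $q+t$ jumps to $q$ at rate $R(t,s)$, except that $0$ and $n$ never move. Write $c_S(p,q)$ for the rate of the jump $p\to q$.

The chain is irreducible on sets of a given size. It is also reversible for $\nu_{n,k}$. To see this, consider a point moving between $p<q$, with fixed neighbours $u<p$ and $u'>q$. Then
$$x_{p-u}x_{u'-p}R(q-p,u'-q)=x_{p-u}\,y_{q-p}\,x_{u'-q}=x_{q-u}x_{u'-q}R(q-p,p-u).$$

**Comparison of rates.** Let $S'=S\cup\{z\}$ with $z\notin S$, and let $q\notin S'$. We claim that
$$c_{S'}(p,q)\le c_S(p,q)\quad(p\in S),\qquad \sum_{p\in S'}c_{S'}(p,q)\ge\sum_{p\in S}c_S(p,q). \tag{6}$$
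Define $s,t$ from $S$ and $q$ as above. The rates into $q$ are unchanged unless $q-s<z<q+t$. By reflection we may assume $z=q-s'$ with $0<s'<s$.

The rate from $q-s$ drops to zero. If $q+t\ne n$, the rate from $q+t$ becomes $R(t,s')\le R(t,s)$. This proves the first inequality.

If $q+t\ne n$, the new total rate is $H(s',t)\ge H(s,t)$, and $H(s,t)$ is at least the old total. If $q+t=n$, the new total is $R(s',t)\ge R(s,t)$, and $R(s,t)$ is at least the old total. This proves (6).

**The coupling.** From $(S,S')$, make the following moves, for $q\notin S'$ and $p\in S$.

* At rate $c_{S'}(p,q)$, move $p\to q$ in both sets.
* At rate $c_S(p,q)-c_{S'}(p,q)$, move $p\to q$ in $S$ and $z\to q$ in $S'$.
* At rate $\sum_{p'\in S'}c_{S'}(p',q)-\sum_{p'\in S}c_S(p',q)$, move $z\to q$ in $S'$ only.
* At rate $c_S(p,z)$, move $p\to z$ in $S$ only.

These rates are nonnegative by (6). Each set moves with its own rates, and every move preserves $S\subset S'$. The stationary laws can therefore be coupled with $S\subset S'$. This gives $\mu_{n,k+1}\to\mu_{n,k}$. ∎

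**Proof of Corollary 2.** The first range of $\kappa_j$ gives (a), by Lemma 8. The second range is exactly (c). The sequence $x_j=j^{-\gamma}$ satisfies (c) when $-1\le\gamma\le0$. When $0\le\gamma\le3/2$,
$$1\ge\kappa_j=(1-j^{-2})^\gamma\ge(1-j^{-2})^{3/2}\ge1-\frac3{2j^2}\ge1-\frac3{j(2j-1)}.\qquad∎$$

## 5. Galton–Watson weights: proof of Theorem 1(d)

We use the circular encoding of forests. In the Poisson case it underlies the parking representation of the additive coalescent due to Chassaing and Louchard [2].

Let $(d_1,\dots,d_n)$ have law $\nu^\xi_{n-k,n}$, and extend it periodically to $\mathbb Z$. Call $t$ a *cut* if
$$\sum_{s<i\le t}(d_i-1)<0\quad\text{for all }s<t.$$
The two-sided walk with increments $d_i-1$ has no downward step larger than one, and it loses $k$ in each period. The cuts are its first hitting times of the integers. Hence there are exactly $k$ cuts modulo $n$.

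The word between two consecutive cuts is the depth-first sequence of offspring numbers of a plane tree. Thus a sequence $d$ with a distinguished cut modulo $n$ corresponds bijectively to a starting point in $\mathbb Z/n\mathbb Z$ together with an ordered forest of $k$ plane trees with $n$ vertices in total. This bijection preserves the weight $\prod\xi_{d_i}$. The trees of size $j$ have total weight $x_j$, so the multiset of gaps between cuts has law $\mu_{n,k}$.

By Lemma 6, the sequence for $k$ can be obtained from the sequence for $k+1$ by increasing one entry. Increasing an entry creates no cut. So exactly one cut modulo $n$ disappears, and two gaps merge. ∎

## 6. Ewens–Pitman weights: proof of Theorem 3

For the weights (2), $x_{j+1}/x_j=(j-\alpha)/(j+1)$.

### The range $-2\le\alpha\le0$

If $-1\le\alpha\le0$, then $x$ is log-convex and $(jx_j)$ is log-concave. Lemma 8 gives (a).

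If $-2\le\alpha\le-1$, then $x$ is log-concave. The successive ratios of $x_j/j$ are
$$\frac{j(j+2)}{(j+1)^2}\cdot\frac{j-\alpha}{j+2}.$$
Both factors are positive and nondecreasing, so (c) holds.

### The range $0<\alpha<1$

We verify (b) with $\tau=\alpha$. The sequence $v_j=(j-\alpha)x_j$ satisfies $v_{j+1}/v_j=(j+1-\alpha)/(j+1)$. So $v$ is log-convex and $(jv_j)$ is log-concave, and $v$ is regular by Lemma 8.

For the other two hypotheses we use the recurrence obtained by inserting the element $m+1$:
$$B_{m+1,k}=(m-k\alpha)B_{m,k}+B_{m,k-1}. \tag{7}$$

**Condition (S).** This is stated in [4, Section 4]. Here is a short direct proof.

Let $(a_k)_{k\ge1}$ be positive and log-concave, with partial sums $A_k$. For $k\ge2$ we have $A_k\ge\sum_{i=2}^ka_i\ge(a_k/a_{k-1})A_{k-1}$. Therefore
$$\frac{A_k}{A_{k-1}}\ge\frac{a_k}{a_{k-1}}\ge\frac{a_{k+1}}{a_k}. \tag{8}$$
In particular $a_{k+1}/A_k\le a_k/A_{k-1}$, so $A$ is log-concave.

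Put $b_e(k)=B_{k+e,k}$. Then $b_0\equiv1$. By (7), for $e\ge1$ the sequence $b_e$ consists of the partial sums of
$$a_k=\big(e-1+k(1-\alpha)\big)\,b_{e-1}(k).$$
By induction on $e$, all these sequences are log-concave. Then (8) gives
$$\frac{b_e(k)}{b_e(k-1)}\ge\frac{a_{k+1}}{a_k}\ge\frac{b_{e-1}(k+1)}{b_{e-1}(k)}.$$
With $e=n-k$, this is (S).

**Unimodality.** For $1\le k\le m$ put
$$q_{m,k}=\frac{B_{m,k-1}}{B_{m,k}},\qquad t_{m,k}=\frac{B_{m+1,k}}{B_{m,k}}=m-k\alpha+q_{m,k},\qquad\rho_{m,k}=\frac{q_{m,k}}{t_{m,k}}.$$
Then $\rho_{m,1}=0$, and $0<\rho_{m,k}<1$ for $k\ge2$. Set $\Delta_{m,1}=0$ and
$$\Delta_{m,k}=t_{m,k}-t_{m,k-1}=q_{m,k}-q_{m,k-1}-\alpha\qquad(2\le k\le m).$$
For $m\ge k\ge2$ we have $r_{m+1,k-1}/r_{m,k-1}=t_{m,k}/t_{m,k-1}$. The initial step from $r_{k-1,k-1}=0$ is an increase. So it suffices to prove
$$\Delta_{m,k}<0\ \Longrightarrow\ \Delta_{m+1,k}<0. \tag{9}$$

The definitions give $q_{m+1,k}=q_{m,k}-\rho_{m,k}\Delta_{m,k}$ and $q_{m,m}=\binom m2(1-\alpha)$. With $\varepsilon_m=m(1-\alpha)-\alpha$, it follows that
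$$\begin{aligned}\Delta_{m+1,k}&=(1-\rho_{m,k})\Delta_{m,k}+\rho_{m,k-1}\Delta_{m,k-1}\qquad(2\le k\le m),\\ \Delta_{m+1,m+1}&=\varepsilon_m+\rho_{m,m}\Delta_{m,m}.\end{aligned} \tag{10}$$

We claim that the negative entries of each row $(\Delta_{m,2},\dots,\Delta_{m,m})$ form an initial segment, possibly empty. This is trivial for $m=1$. Assume it for row $m$, and append $\varepsilon_m$ to that row. If $\varepsilon_m<0$, then all earlier $\varepsilon_i$ are negative, so (10) shows that the whole row is negative. Hence the extended row has the claimed property whatever the sign of $\varepsilon_m$.

By (10), the first entry of row $m+1$ is a positive multiple of the first entry of the extended row. Each later entry is a combination, with positive coefficients, of the corresponding entry of the extended row and its predecessor. So negative entries stay negative, and only the first nonnegative entry can become negative. This proves the claim and (9). Thus (b) holds.

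### Non-existence for $\alpha\le-15/2$

As in [1, Proposition 1], the obstruction is the step from two blocks to three. Put $a=-\alpha$, $m=\lfloor n/2\rfloor$ and $m'=n-m$. Fix a partition of $[n]$ into two blocks of sizes $m$ and $m'$. In a Gibbs fragmentation, its probability is at most the total probability of its three-block refinements:
$$\frac{w_mw_{m'}}{B_{n,2}}\le\frac{w_{m'}B_{m,2}+w_mB_{m',2}}{B_{n,3}}.$$
Equivalently,
$$r_{n,2}\le r_{m,1}+r_{m',1}. \tag{11}$$

We have $\sum_jx_jz^j=((1-z)^{-a}-1)/a$. Expanding the $k$th power gives $Z_{n,k}\sim n^{ka-1}/(a^k\Gamma(ka))$ for fixed $k$. Hence
$$\frac{r_{m,1}+r_{m',1}}{r_{n,2}}\longrightarrow\frac{3\,\Gamma(a)\Gamma(3a)}{2^a\,\Gamma(2a)^2}<2\sqrt3\left(\frac{27}{32}\right)^ae^{1/(9a)}.$$
The inequality uses Stirling's formula $\Gamma(z)=\sqrt{2\pi}\,z^{z-1/2}e^{-z+\vartheta}$ with $0<\vartheta<1/(12z)$. For $a\ge15/2$, the logarithm of the right side is less than
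$$1.2425-7.5\times0.1698+0.0149<0.$$
So (11) fails for all large $n$. ∎

## 7. The affine weights: proof of Proposition 4

The sequence $(j-1)!$ is the case $\alpha=0$ above. For the weights (1), put
$$v_j=(bj+c)x_j=\frac1{j!}\prod_{i=1}^j(ic+jb).$$
We first show that $v$ is log-convex, and that it is regular when $bc\ne0$.

If $b=0$, then $v$ is geometric. If $c=0$, then $v_{j+1}/v_j=b(1+1/j)^j$ is increasing.

Otherwise $v_j$ is a constant multiple of $|c|^j\binom{pj}j$. Here $p=1+b/c$ if $c>0$, and $p=b/|c|$ if $c<0$, so $p>1$ in both cases. Let
$$G(s)=\log\frac{\Gamma(ps+1)}{\Gamma(s+1)\Gamma((p-1)s+1)},\qquad\phi_t(y)=\frac1{e^{t/y}-1}.$$
The integral formula for the trigamma function gives
$$G''(s)=\int_0^\infty te^{-st}\big[\phi_t(p)-\phi_t(1)-\phi_t(p-1)\big]\,dt.$$
The bracket is nonnegative because $\phi_t(y)/y$ increases in $y$. It is at most $1$ because $y/t-\frac12\le\phi_t(y)\le y/t$. Thus $0\le G''(s)\le s^{-2}$. So $v$ is log-convex and $(jv_j)$ is log-concave, and Lemma 8 shows that $v$ is regular.

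Next, [1, Section 5.3] gives $B_{m,k}=\binom{m-1}{k-1}\prod_{i=k+1}^m(ic+mb)$. Therefore
$$r_{m,k}=\frac{m-k}{k\,((k+1)c+mb)}\qquad(m>k). \tag{12}$$

If $c\ge0$, then $x_j=v_j/(bj+c)$ is log-convex and $r_{m,1}=B_{m,2}/w_m$ is nondecreasing. So (a) holds.

If $c<0$, take $\tau=-c/b\in(0,1)$. Then $(j-\tau)x_j=v_j/b$ is regular. By (12), $r_{m,k}$ is monotone on $m>k$, so it is unimodal on $m\ge k$. Condition (S) follows from (12) and $b+c>0$. So (b) holds. ∎

## 8. Limits of condition (a)

Neither hypothesis in (a) can be dropped.

* For $w_j\equiv1$, the ratio $B_{m,2}/w_m=2^{m-1}-1$ increases, but $w$ is not fragmentable [1, Proposition 1].
* The sequence $x_j=\max(1,16^{j-6})$ is log-convex. The expected number of singletons is $32/37$ under $p_{8,2}$ and only $6/7$ under $p_{8,3}$. So there is no Gibbs fragmentation of $[8]$.

The exponent $3/2$ in Corollary 2 is the largest that (a) can give. Rafferty, Chleboun and Grosskinsky [7] showed that the stochastic monotonicity in Lemma 6 fails for power laws with exponent $\gamma>3/2$. This does not rule out fragmentability of those weights.
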